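\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KK{\mathbb{K}}
\newcommand\PP{\mathbb{P}}
\newcommand\Li{\mathcal{L}}
\newcommand\Orb{\mathcal{O}}
\newcommand\uclu{\overline{\mathcal{A}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dlog}{dlog}

\title{A short proof of the lifting theorem\\ for cluster structures on Cox rings}
\author{Claude}
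\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Francone showed that a cluster structure on a suitable open subset of a smooth complex variety $Z$ lifts to a graded upper cluster subalgebra of $\Cox(Z)$, and that the two rings agree after inverting one homogeneous element. We prove this theorem directly from the definitions, and without its maximal rank and coprimality hypotheses. The point is that regularity along the boundary can be read in the initial seed alone. We also recover the uniqueness of the lifting, and show that it gives the whole Cox ring exactly when the cluster volume form has a pole along every boundary divisor. Francone's results on complete flag varieties and on diagonal partial compactifications follow.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Z$ be a smooth irreducible $\CC$-scheme of finite type, not necessarily separated, and let $Y$ be a non-empty open subset such that
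\begin{equation}
\label{eq: assumptions}
\Pic(Y)=\{0\}, \qquad \Orb(Y)^\times=\CC^\times .
\end{equation}
Denote by $E_d$ $(d\in D)$ the prime divisors of $Z$ contained in $Z\setminus Y$, by $v_d$ the order of vanishing along $E_d$, and by $\sigma_d\in\Cox(Z)$ the canonical section of $\Orb(E_d)$. A non-zero regular function $f$ on $Y$ has a homogenization $f\prod_d\sigma_d^{-v_d(f)}$ in the Cox ring. For an affine space inside a projective space, this is the usual homogenization of a polynomial.

Suppose that $\Orb(Y)$ is the upper cluster algebra $\uclu(t)$ of a seed $t$, with cluster $(x_i)_{i\in I}$. By homogenizing the $x_i$ and adding the $\sigma_d$ as non-invertible frozen variables, one obtains Francone's \textit{minimal monomial lifting} of $t$ \cite{Fra23, Fra24}. It depends on the matrix $\nu=(-v_d(x_i))_{d,i}$, and we denote it by $t^\nu$ (Definition \ref{def: lifting}). The purpose of this paper is to give a short proof of the following result.

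\begin{theo}
\label{thm: main}
Assume that \eqref{eq: assumptions} holds and that $\Orb(Y)=\uclu(t)$ for a seed $t$. Let $M:=\prod_{d\in D}\sigma_d$. Then $\uclu(t^\nu)$ is a $\Pic(Z)$-graded subalgebra of $\Cox(Z)$, it contains the homogeneous element $M$, and
$$
\uclu(t^\nu)_M=\Cox(Z)_M .
$$
\end{theo}

This is the main theorem of \cite{Fra24} (Theorems 1.1 and 3.6 there), where it is proved under three further hypotheses: the seed $t$ has maximal rank, its mutable variables are pairwise coprime on $Y$, and each of them is coprime to its mutation. That proof constructs the relative spectrum of the Cox sheaf, shows that it is a ``homogeneously suitable for lifting'' scheme, and applies the general lifting theorem \cite[Theorem 4.0.3]{Fra23}. The three hypotheses come from the latter. They are the ones required by the theorem on upper bounds \cite{BFZ05} and by the starfish lemma \cite[Proposition 6.4.1]{FWZ}.

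Our proof uses none of these tools. It rests on the following observation: \textit{the homogenized variables have neither zeros nor poles along the boundary, so the Laurent ring $\Li(t^\nu)$ of the initial seed is already regular there.} Away from the boundary there is nothing to prove, because $\Orb(Y)=\uclu(t)$ by assumption. In formulas, we have
$$
\Cox(Z)=\Orb(Y)[\sigma^{\pm1}]\cap V, \qquad
\uclu(t^\nu)=\Orb(Y)[\sigma^{\pm1}]\cap\Li(t^\nu), \qquad
\Li(t^\nu)\subseteq V,
$$
where $V$ is the ring of rational sections with no pole along the $E_d$. The first formula restates the definition of the Cox ring, and the third is the observation. The second follows from two computations with a single mutation.

\bigskip

These formulas also give a quick proof of the uniqueness theorem \cite[Theorem 1.2]{Fra24} (Theorem \ref{thm: uniqueness} below), and the following criterion.

\begin{theo}
\label{thm: equality}
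In the setting of Theorem \ref{thm: main}, assume that the $x_i$ generate the field $\CC(Z)$. Then $\uclu(t^\nu)=\Cox(Z)$ if and only if the form $\omega:=\bigwedge_{i\in I}\dlog x_i$ has a pole along every $E_d$.
\end{theo}

We apply it to the two cases of equality established in \cite[Theorems 1.3, 1.4]{Fra24}.

\bigskip

\textbf{1. Complete flag varieties.} When $Y$ is affine, the criterion says that the degrees of the frozen variables of $t^\nu$ add up to the anticanonical class. For a complete flag variety, both sides are twice the sum of the fundamental weights.

\bigskip

\textbf{2. The diagonal partial compactification.} Here each $E_d$ is a coordinate hyperplane in a chart whose coordinates form a cluster, so $\omega$ has a pole along it.

\bigskip

\textbf{Earlier work.} The seed $t^\nu$ is due to Francone, and it generalizes a construction of Geiss, Leclerc and Schr\"oer \cite[Section 10]{GLS08}. The two computations mentioned above are known, and we prove both in full. The first says that lifting commutes with mutation. It is in \cite{Fra23}, and it is a case of the rescaling of seeds studied by Grabowski and Launois \cite{GL14} and by Fraser \cite{Fras16}. The second is a form of the mutation invariance of the order along a frozen variable \cite[Lemma 2.3.1]{Fra23}, \cite[Lemma 2.12]{Qin}. Qin and Yakimov use this invariance, as we do, to test the frozen exponents in a single seed. Their result \cite[Theorem C]{QY25} and Fei's \cite[Proposition 1.5]{Fei26} identify a ring with an upper algebra starting from a localization, but they assume an inclusion of rings or an equality of valuations. These assumptions can fail in Theorem \ref{thm: main} (Example \ref{ex: strict}). Our contribution is to note that the inclusion $\Li(t^\nu)\subseteq V$ always holds, and that it suffices.

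Theorem \ref{thm: equality} combines a valuative criterion, equivalent to \cite[Proposition 4.1.4]{Fra23}, with the known description of toric valuations by poles of the volume form \cite[Lemma 1.8]{GHK15}. We prove these two facts as well. The sum of the frozen weights plays a related role for branching algebras in \cite{Fei26}.

\subsection{Structure of the paper}

Section \ref{sec: preliminaries} contains the definitions. Theorem \ref{thm: main} is proved in Sections \ref{sec: monomial} and \ref{sec: case of Cox}, and its proof depends on nothing that comes later. Section \ref{sec: uniqueness} deals with uniqueness. Section \ref{sec: equality} contains the proof of Theorem \ref{thm: equality} and the two applications.

\section{Preliminaries}
\label{sec: preliminaries}

\textbf{General notation.} For an integer $b$, we write $b^\pm:=\max\{\pm b,0\}$, so that $b=b^+-b^-$. The standard basis of $\ZZ^D$ is $(e_d)_{d\in D}$, and $\ZZ^D$ is ordered componentwise. We set $\sigma^n:=\prod_d\sigma_d^{n_d}$ for $n\in\ZZ^D$. For a domain $R$ and a non-zero $f\in R$, we write $R_f:=R[f^{-1}]$.

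\subsection{Upper cluster algebras}

We use the terminology of \cite{Fra24}. A \textit{seed} $t$ of a field $\KK\supseteq\CC$ consists of:
\begin{itemize}
\item[--] a finite set $I=I_{uf}\sqcup I_{sf}\sqcup I_{hf}$ of \textit{mutable}, \textit{semi-frozen} and \textit{highly frozen} vertices;
\item[--] a matrix $B=(b_{ij})\in\ZZ^{I\times I_{uf}}$ whose $I_{uf}\times I_{uf}$ block is skew-symmetrizable (in particular, $b_{kk}=0$);
\item[--] a \textit{cluster} $x=(x_i)_{i\in I}$ of elements of $\KK$, algebraically independent over $\CC$.
\end{itemize}
The \textit{mutation} $\mu_k(t)$ at $k\in I_{uf}$ has the same vertices, and the same variables $x_i$ for $i\neq k$. Its variable $x_k'$ and its matrix are given by
$$
x_kx_k'=\prod_{i\in I}x_i^{b_{ik}^+}+\prod_{i\in I}x_i^{b_{ik}^-},
\qquad
b_{ij}'=\begin{cases}-b_{ij}&\text{if } k\in\{i,j\},\\
b_{ij}+b_{ik}^+b_{kj}^+-b_{ik}^-b_{kj}^-&\text{otherwise.}\end{cases}
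$$
We write $s\sim t$ if $s$ is obtained from $t$ by a sequence of mutations. The \textit{Laurent ring} and the \textit{upper cluster algebra} of $t$ are
$$
\Li(t):=\CC[x_i]_{i\in I_{hf}}[x_i^{\pm1}]_{i\in I\setminus I_{hf}},
\qquad
\uclu(t):=\bigcap_{s\sim t}\Li(s).
$$
In Theorem \ref{thm: main}, the equality $\Orb(Y)=\uclu(t)$ takes place in $\KK=\CC(Z)$.

\subsection{The Cox ring}

Let $Z$, $Y$ and $E_d$ be as in the introduction, and let $\KK=\CC(Z)$. The classes of the $E_d$ form a basis of $\Pic(Z)$. They generate it because every divisor is principal on $Y$. They are independent because a rational function with divisor $\sum n_dE_d$ is a unit on $Y$, hence a constant. We thus identify $\Pic(Z)$ with $\ZZ^D$.

By definition \cite[Section 1.4.1]{ADHL15}, $\Cox(Z)$ is the direct sum of the spaces $H^0(Z,\Orb(\sum n_dE_d))\subseteq\KK$ for $n\in\ZZ^D$, with the product induced by $\KK$. We record the degree $n$ by the monomial $\sigma^n$, regarding the $\sigma_d$ as indeterminates. This embeds $\Cox(Z)$ in the $\ZZ^D$-graded ring $\KK[\sigma^{\pm1}]$. Since a rational function with no pole on $Y$ is regular on $Y$, we get
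\begin{equation}
\label{eq: Cox}
\Cox(Z)=\Orb(Y)[\sigma^{\pm1}]\cap V,
\qquad
V:=\bigoplus_{n\in\ZZ^D}\{f\in\KK : v_d(f)+n_d\geq0 \text{ for all } d\}\,\sigma^n .
\end{equation}
As the $v_d$ are valuations, $V$ is a $\CC$-subalgebra of $\KK[\sigma^{\pm1}]$.

\section{Lifting cluster structures}

\subsection{Monomial liftings}
\label{sec: monomial}

In this subsection, $t$ is any seed of a field $\KK$, the $\sigma_d$ $(d\in D)$ are finitely many indeterminates over $\KK$, and $M=\prod_d\sigma_d$.

\begin{definition}[\cite{Fra23}]
\label{def: lifting}
Let $\nu\in\ZZ^{D\times I}$ have columns $\nu_i$. The \textit{lifting} $t^\nu$ is the seed of $\KK(\sigma)$ obtained by adding $D$ to the highly frozen vertices of $t$, with cluster and matrix
$$
X_i:=x_i\sigma^{\nu_i}\quad(i\in I),\qquad X_d:=\sigma_d\quad(d\in D),\qquad
\begin{pmatrix}B\\-\nu B\end{pmatrix}.
$$
\end{definition}

We still denote the entries of this matrix by $b_{ij}$. Let $g_i\in\ZZ^D$ be the degree of $X_i$, so that $g_i=\nu_i$ for $i\in I$ and $g_d=e_d$ for $d\in D$. To say that the lower block is $-\nu B$ is to say that
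\begin{equation}
\label{eq: balance}
\sum_{i\in I\sqcup D}b_{ij}\,g_i=0\qquad(j\in I_{uf}).
\end{equation}
In other words, the two monomials of each exchange relation have the same degree.

\begin{lemma}
\label{lem: mutation}
For $k\in I_{uf}$, the seed $\mu_k(t^\nu)$ is a lifting of $\mu_k(t)$.
\end{lemma}

\begin{proof}
Set $m:=\sum_i b_{ik}^+g_i=\sum_i b_{ik}^-g_i$. The exchange binomial of $t^\nu$ at $k$ is $\sigma^m$ times that of $t$. Hence $X_k'=x_k'\sigma^{m-g_k}$, and the new degrees are $g_k'=m-g_k$ and $g_i'=g_i$ for $i\neq k$. The rows of the new matrix indexed by $I$ form the matrix of $\mu_k(t)$, so it remains to check \eqref{eq: balance}. Column $k$ only changes sign, and $b_{kk}=0$. For $j\neq k$, we have
\[
\sum_i b_{ij}'g_i'=-b_{kj}(m-g_k)+\sum_{i\neq k}b_{ij}g_i+(b_{kj}^+-b_{kj}^-)\,m=\sum_i b_{ij}g_i=0. \qedhere
\]
\end{proof}

\begin{prop}
\label{prop: intersection}
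For any $\nu\in\ZZ^{D\times I}$, we have $\uclu(t^\nu)=\uclu(t)[\sigma^{\pm1}]\cap\Li(t^\nu)$.
\end{prop}

\begin{proof}
If $s$ is a lifting of a seed $t'$, then $\Li(s)_M=\Li(t')[\sigma^{\pm1}]$ by definition. Using Lemma \ref{lem: mutation}, and intersecting coefficient by coefficient in $\sigma$, we obtain
\begin{equation}
\label{eq: localized}
\bigcap_{s\sim t^\nu}\Li(s)_M=\bigcap_{t'\sim t}\Li(t')[\sigma^{\pm1}]=\uclu(t)[\sigma^{\pm1}].
\end{equation}
This gives the inclusion $\subseteq$. For the other one, by \eqref{eq: localized} and induction on the number of mutations, it is enough to show that
$$
\Li(s)\cap\Li(s')_M\subseteq\Li(s')\qquad\text{for } s\sim t^\nu \text{ and } s'=\mu_k(s).
$$
Let $zz'=P$ be the exchange relation between $s$ and $s'$. Since $z=P/z'$ and $z^{-1}=z'/P$, we have $\Li(s)\subseteq\Li(s')_P$. Each $\sigma_d$ is a prime element of the factorial ring $\Li(s')$. It does not divide $P$, because it is absent from at least one of the two monomials of $P$. So $P$ and $M$ are coprime, and $\Li(s')_P\cap\Li(s')_M=\Li(s')$.
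\end{proof}

\subsection{The case of the Cox ring}
\label{sec: case of Cox}

\textbf{Assumptions.} From now on, $Z$, $Y$ and $t$ are as in Theorem \ref{thm: main}, and $\nu_{di}:=-v_d(x_i)$. With this choice, $t^\nu$ is the minimal monomial lifting, written as in \cite[Corollary 3.9]{Fra24}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: intersection},
\begin{equation}
\label{eq: upper}
\uclu(t^\nu)=\Orb(Y)[\sigma^{\pm1}]\cap\Li(t^\nu).
\end{equation}
Both rings on the right are graded subalgebras of $\KK[\sigma^{\pm1}]$ containing $M$, hence so is $\uclu(t^\nu)$. Its grading is the one given by the degrees $g_i$ of the initial variables.

Since $v_d(x_i)+\nu_{di}=0$ for all $d$, the algebra $V$ contains both $X_i$ and $X_i^{-1}$ for every $i\in I$. It also contains the $\sigma_d$. Therefore $\Li(t^\nu)\subseteq V$, and comparing \eqref{eq: upper} with \eqref{eq: Cox} gives
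$$
\uclu(t^\nu)\subseteq\Cox(Z)\subseteq\Orb(Y)[\sigma^{\pm1}].
$$
Finally, any $f\in\Orb(Y)[\sigma^{\pm1}]$ lies in $\Li(t)[\sigma^{\pm1}]=\Li(t^\nu)_M$. By \eqref{eq: upper}, we have $M^Nf\in\uclu(t^\nu)$ for large $N$. So the three rings become equal when $M$ is inverted.
\end{proof}

\begin{remark}
The same proof applies to a homogeneously suitable for lifting scheme $\mathfrak X\supseteq T\times Y$ in the sense of \cite[Definition 2.11]{Fra24}. One takes for $V$ the ring of rational functions on $\mathfrak X$ with no pole along the boundary divisors, so that $\Orb(\mathfrak X)=\Orb(Y)[\sigma^{\pm1}]\cap V$ by normality. Together with \eqref{eq: localized}, this proves the general lifting theorem \cite[Theorem 2.17]{Fra24} without its three hypotheses.
\end{remark}

\begin{example}
\label{ex: strict}
Let $Z=\PP^2$, let $Y=\{Z_0\neq0\}$, and set $z_i=Z_i/Z_0$. Let $t$ consist of the two highly frozen variables $z_1$ and $z_2+z_1^2$. Then $\uclu(t^\nu)=\CC[Z_0,\,Z_1,\,Z_0Z_2+Z_1^2]$, which does not contain $Z_2$. Thus the inclusion in Theorem \ref{thm: main} can be strict.
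\end{example}

\subsection{Uniqueness}
\label{sec: uniqueness}

The next statement is the precise form of \cite[Theorem 1.2]{Fra24}.

\begin{theo}
\label{thm: uniqueness}
Let $\bar t$ be a seed of $\KK(\sigma)$ whose vertices are those of $t$, with the same types, together with frozen vertices $d\in D$. Suppose that its matrix restricts to $B$ on $I\times I_{uf}$, that $\bar x_d=\sigma_d$, and that the following hold.
\begin{enumerate}
\item $\uclu(\bar t)=\Cox(Z)$.
\item For $i\in I$, the variable $\bar x_i$ is a homogeneous element of $\Cox(Z)$ which specializes to $x_i$ at $\sigma=1$.
\item For $k\in I_{uf}$, the new variable $\bar x_k'$ of $\mu_k(\bar t)$ is homogeneous.
\end{enumerate}
Then $\bar t=t^\nu$.
\end{theo}

\begin{proof}
Write $\bar x_i=x_i\sigma^{\lambda_i}$. The vertices in $D$ are highly frozen, since $\sigma_d^{-1}\notin V$. The product $\bar x_k\bar x_k'$ is homogeneous, so its two exchange monomials have the same degree. This is \eqref{eq: balance}, hence $\bar t=t^\lambda$. As $\bar x_i\in\Cox(Z)$, Formula \eqref{eq: Cox} gives $x_i\in\Orb(Y)$ and $\lambda_i\geq\nu_i$. Then $\bar x_i\sigma^{\nu_i-\lambda_i}=x_i\sigma^{\nu_i}$ belongs to $\Cox(Z)\subseteq\Li(\bar t)$, which forces $\nu_i\geq\lambda_i$.
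\end{proof}

\section{Equality with the Cox ring}
\label{sec: equality}

\textbf{Assumptions.} In this section, we also assume that the $x_i$ generate $\KK$. This is automatic if $Y$ is affine. We use the Laurent phenomenon \cite[Proposition 11.2]{FZ03}: every variable of every seed $s\sim t$ belongs to $\uclu(t)$.

\subsection{The volume form}

Up to sign, the form $\omega=\bigwedge_{i\in I}\dlog x_i$ is the same for all seeds $s\sim t$. Indeed, an exchange relation $x_kx_k'=P$ gives $\dlog x_k'=\dlog P-\dlog x_k$, and $P$ only involves the other variables.

We call $v_d$ \textit{monomial} if $v_d(f)=\min\{v_d(x^m): a_m\neq0\}$ for every non-zero Laurent polynomial $f=\sum a_mx^m$. The inequality $\geq$ always holds.

\begin{lemma}
\label{lem: pole}
The form $\omega$ has at most a simple pole along $E_d$. It has a pole there if and only if $v_d$ is monomial.
\end{lemma}

\begin{proof}
Choose a basis $y_1,\dots,y_r$ of the group of Laurent monomials in $x$ such that $v_d(y_i)=0$ for $i\geq2$, and set $c:=v_d(y_1)$. Let $\bar y_2,\dots,\bar y_r\in\CC(E_d)$ be the restrictions of $y_2,\dots,y_r$. We show that both properties are equivalent to the following:
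\begin{equation}
\label{eq: independent}
c\neq0,\quad\text{and}\quad\bar y_2,\dots,\bar y_r\ \text{are algebraically independent over }\CC.
\end{equation}
The independence means that every non-zero Laurent polynomial in $y_2,\dots,y_r$ has valuation zero. If $v_d$ is monomial, this holds, and $c\neq0$ because $v_d$ is non-trivial on $\KK$. Conversely, under \eqref{eq: independent}, the non-zero terms of a Laurent polynomial $\sum_jp_j(y_2,\dots,y_r)\,y_1^j$ have the distinct valuations $cj$. So $v_d$ is monomial.

Now write $y_1=\pi^cu$, with $\pi$ a uniformizer and $u$ a unit at the generic point of $E_d$. Then
$$
\omega=\pm(c\dlog\pi+\dlog u)\wedge\dlog y_2\wedge\dots\wedge\dlog y_r .
$$
This form has at most a simple pole, with residue $\pm c\dlog\bar y_2\wedge\dots\wedge\dlog\bar y_r$. In characteristic zero, the residue is non-zero exactly when \eqref{eq: independent} holds.
\end{proof}

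\begin{proof}[Proof of Theorem \ref{thm: equality}]
Let $f=\sum a_mx^m$ be a non-zero element of $\Orb(Y)$, and let $n\in\ZZ^D$. In the cluster of $t^\nu$, we have $f\sigma^n=\sum a_mX^m\sigma^{n-\nu m}$. By \eqref{eq: upper} and \eqref{eq: Cox},
\begin{align*}
f\sigma^n\in\uclu(t^\nu)&\iff n_d+\min\{v_d(x^m):a_m\neq0\}\geq0\quad\text{for all }d,\\
f\sigma^n\in\Cox(Z)&\iff n_d+v_d(f)\geq0\quad\text{for all }d.
\end{align*}
So the two rings are equal if and only if $v_d(f)=\min\{v_d(x^m):a_m\neq0\}$ for all $d$ and all such $f$. Since $\CC[x]\subseteq\Orb(Y)$, any Laurent polynomial is an element of $\Orb(Y)$ divided by a monomial. The condition therefore says that every $v_d$ is monomial, and Lemma \ref{lem: pole} applies.
\end{proof}

Let $I_f:=I\setminus I_{uf}$, and let $K_Z\in\Pic(Z)$ be the canonical class.

\begin{coro}
\label{cor: anticanonical}
If $Y$ is affine, then $\uclu(t^\nu)=\Cox(Z)$ if and only if $\sum_{j\in I_f\sqcup D}\deg X_j=-K_Z$.
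\end{coro}

\begin{proof}
Set $\Omega:=\omega\prod_{j\in I_f}x_j$. Since $\Pic(Y)=\{0\}$, there is a nowhere vanishing regular form $\eta$ of top degree on $Y$. For $s\sim t$, the ring $\Li(s)$ is the localization of $\Orb(Y)$ at the mutable variables of $s$. So $\Spec\Li(s)$ is open in $Y$, and both $\Omega$ and $\eta$ generate its canonical bundle. Hence $(\Omega/\eta)^{\pm1}\in\bigcap_s\Li(s)=\Orb(Y)$, and $\Omega$ has no zero or pole on $Y$. If $o_d$ is the order of $\omega$ along $E_d$, we get $\divv(\Omega)=\sum_d\bigl(o_d-\sum_{j\in I_f}\nu_{dj}\bigr)E_d$. Thus
$$
K_Z+\sum_{j\in I_f\sqcup D}\deg X_j=\sum_{d\in D}(o_d+1)[E_d].
$$
The $[E_d]$ form a basis of $\Pic(Z)$, and $o_d\geq-1$ by Lemma \ref{lem: pole}. We conclude by Theorem \ref{thm: equality}.
\end{proof}

\subsection{Complete flag varieties}

Let $G$ be semisimple and simply connected, with fundamental weights $\varpi_\alpha$ and longest Weyl group element $w_0$. Let $Z=B^-\backslash G$, and let $Y$ be the open Schubert cell, identified with the unipotent radical $U$ of the opposite Borel subgroup. We use the following classical facts. The group $\Pic(Z)$ is the weight lattice, the boundary divisors have classes $\varpi_\alpha$, and $-K_Z=2\sum_\alpha\varpi_\alpha$. A line bundle has a non-zero section only if its weight is dominant.

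By \cite{GLS11, GY21}, we have $\Orb(Y)=\uclu(t)$ for the seed $t$ attached to any reduced expression of $w_0$. Its frozen variables $x_\alpha$ are the restrictions to $U$ of the generalized minors $\Delta_{\varpi_\alpha,w_0\varpi_\alpha}$.

\begin{coro}[{\cite[Theorem 1.3]{Fra24}}]
For these seeds, $\uclu(t^\nu)=\Cox(B^-\backslash G)$.
\end{coro}

\begin{proof}
The minor $\Delta_{\varpi_\alpha,w_0\varpi_\alpha}$ is a section of degree $\varpi_\alpha$ extending $x_\alpha$. So the homogenization $X_\alpha$ of $x_\alpha$ satisfies $\deg X_\alpha\leq\varpi_\alpha$, componentwise in the basis of fundamental weights. This degree is dominant, and it is non-zero because $x_\alpha$ is not constant. Hence $\deg X_\alpha=\varpi_\alpha$. Adding the degrees of the $\sigma_d$, we obtain $2\sum_\alpha\varpi_\alpha=-K_Z$, and Corollary \ref{cor: anticanonical} applies.
\end{proof}

\subsection{The diagonal partial compactification}

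Let $t$ be a seed of maximal rank, without semi-frozen vertices, such that $\uclu(t)$ is factorial. In \cite[Section 5]{Fra24}, a scheme $Y$ is glued from $\Spec\Li(t)$ and the charts $\Spec\Li(\mu_k(t))$ for $k\in I_{uf}$. Its \textit{diagonal partial compactification} $Z$ is obtained by allowing the coordinate $x_k'$ to vanish in the $k$-th chart. We take from \cite[Lemmas 5.4, 5.7]{Fra24} that this pair fits our setting: \eqref{eq: assumptions} holds and $\Orb(Y)=\uclu(t)$.

\begin{coro}[{\cite[Theorems 1.4, 5.8]{Fra24}}]
For this pair, $\nu=(\operatorname{Id},0)$ and $\uclu(t^\nu)=\Cox(Z)$.
\end{coro}

\begin{proof}
The boundary divisors are the hyperplanes $E_k=\{x_k'=0\}$, one in each chart indexed by $k\in I_{uf}$. The exchange relation gives $v_k(x_i)=-\delta_{ki}$. In the $k$-th chart, $\omega=\pm\dlog x_k'\wedge\bigwedge_{i\neq k}\dlog x_i$. This has a pole along $E_k$, so Theorem \ref{thm: equality} applies.
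\end{proof}

\end{document}
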